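\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Fd}{\dot{\mathcal F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Si}{\operatorname{Si}}
\newcommand{\Ci}{\operatorname{Ci}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Memory Effects of Finite time Acceleration at Every Energy Gap:\\ Exact Tails and Universal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the memory of a pointlike Unruh-DeWitt (UDW) detector in the (3+1) dimensional Minkowski vacuum, without assuming that its acceleration is linear, weak or slowly varying. For every non-inertial worldline whose acceleration dies out exponentially in the past and future, and for every energy gap, we prove that the excitation rate has a nonzero oscillating power law tail. The standard weak coupling master equation is therefore never completely positive (CP) divisible on such a worldline, and the frequency threshold for complete positivity suggested by earlier numerical work does not survive at late times. We obtain the tail in closed form for the trajectory of Dubey and Kolekar. We then bound the memory on all timelike worldlines. A negative excitation rate cannot exceed, in magnitude, the fraction $\frac12-\Si(\pi/2)/\pi\approx 6.37\%$ of the inertial decay rate, and this constant is optimal. As a result, the trace distance between two detector states never increases, and Fisher information about the initial population can return only when the excited population is below $6.37\%$. Finally, at coupling $\lambda$, the whole evolution stays within a diamond distance $\lambda^2/10$ of a CP-divisible one, uniformly in the worldline, the gap and the time. The order $\lambda^2$ is optimal.
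\end{abstract}

\tableofcontents

\section{Introduction}

Soon after Hawking's discovery of black hole radiation \cite{Hawking}, Unruh showed that a uniformly accelerated detector responds to the Minkowski vacuum as it would to a heat bath \cite{Unruh,DeWitt}. The thermal character of this response relies on the acceleration lasting forever. The field correlations along the worldline are then stationary, the transition rates are constant and positive, and a weakly coupled detector follows a Markovian master equation. Any real acceleration, however, begins and ends. The rates then depend on the past of the worldline and can become negative. A negative rate breaks CP divisibility, which is one of the two standard notions of quantum Markovianity \cite{RHP}. The other is the monotonic decay of the trace distance between states \cite{BLP}.

The transition rate along a general worldline was put in a regulator free form in \cite{LoukoSatz,Satz}. Its high frequency behaviour and its expansion for slowly varying acceleration were studied in \cite{LoukoSatz,Obadia,Kothawala,BarbadoVisser}. Sokolov, Louko, Maniscalco and Vilja \cite{Sokolov} connected the rate with non-Markovianity. For a detector of gap $\omega$ that suddenly acquires an acceleration $a$, they found numerically that CP divisibility is lost for $\omega\gtrsim a$, while the trace distance stays monotonic. They also noted that the master equation can lose complete positivity, in particular on the time reversed path. Ref.~\cite{JoseShaji} found related non-CP maps for a detector that accelerates after an inertial phase. More recently, Ref.~\cite{Hari} computed rates numerically along a twin paradox trajectory, and Ref.~\cite{Matsuda} studied the large gap decay of the total probability for bursts of acceleration, mainly in (1+1) dimensions.

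The closest work to ours is that of Dubey and Kolekar \cite{DK}. They constructed a smooth trajectory that has an acceleration close to $a$ for a time $\tau_0$ and is asymptotically inertial. Using the adiabatic expansion to first order, they found a negative rate at high gaps while the acceleration decreases, and gave a condition for a negative rate in a window of low gaps. Numerically, they observed a loss of complete positivity for $\omega\gtrsim a/2$, and a revival of Fisher information. These results concern particular trajectories or limiting regimes. They leave open whether some choice of gap and trajectory avoids the memory altogether, and how large the memory can be made by a suitable motion.

We answer both questions. In section \ref{sec:world} we collect the properties of timelike worldlines that we need, and in section \ref{sec:local} we recall the detector model of \cite{Sokolov,DK}. In section \ref{sec:tail} we show that acceleration of finite duration breaks CP divisibility at \emph{every} gap, in infinitely many time intervals. The main step is to prove that no non-inertial motion can cancel the late time tail of the rate, even at a single gap. In section \ref{sec:size} we derive the optimal lower bound on the rate over \emph{all} worldlines, apply it to the trace distance and the Fisher information, and construct a Markovian evolution that stays close to that of the detector forever. The longer steps are given in three appendices. We work in (3+1) dimensions with signature $(+,-,-,-)$, and set $\hbar=c=1$.

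\section{Worldlines in Minkowski spacetime}\label{sec:world}

A pointlike detector in the vacuum is sensitive to its motion only through the intervals between pairs of points on its worldline. In this section we first describe these intervals for an arbitrary motion, and then specify what we mean by a finite duration of acceleration.

\subsection{Intervals along an arbitrary worldline}

Let $x(\tau)$, $\tau\in\mathbb R$, be a smooth future directed timelike worldline parametrized by proper time, and let $g(\tau)\ge0$ be the magnitude of its proper acceleration. For $s=\tau-\tau'>0$, define
\begin{equation}\label{eq:K}
\Delta^2(\tau,\tau'):=\big(x(\tau)-x(\tau')\big)^2=\int_{\tau'}^{\tau}\!d\tau_1\int_{\tau'}^{\tau}\!d\tau_2\;\dot x(\tau_1)\cdot\dot x(\tau_2),
\qquad
K(\tau,\tau'):=\frac1{s^2}-\frac1{\Delta^2}.
\end{equation}
The four-velocity moves on the unit hyperboloid with speed $g$. Hence the integrand in Eq.~\eqref{eq:K} lies between $1$ and $\cosh\ell$, where $\ell=\int_{\tau'}^\tau g$. The lower bound gives $\Delta\ge s$, which is the twin paradox. Using also $1-\sech\ell\le\ell^2/2$, we get
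\begin{equation}\label{eq:K1}
0\le K\le\frac1{s^2},\qquad K\le\frac{\ell^2}{2s^2}\le\frac12\max_{[\tau',\tau]}g^2 .
\end{equation}
Further, since the integrand is positive, $\Delta^2(\tau,\tau-s)$ increases with $s$. Therefore,
\begin{equation}\label{eq:K2}
\partial_sK(\tau,\tau-s)\ge-\frac2{s^3}.
\end{equation}

\subsection{Acceleration of finite duration}\label{sec:finite}

We say that the acceleration has \emph{finite duration} if $g$ is not identically zero and
\begin{equation}\label{eq:finite}
g(\tau)\le C e^{-\kappa|\tau|}\quad\text{for some }C,\kappa>0 .
\end{equation}
This includes every non-inertial worldline that is exactly inertial outside a bounded interval. The direction of the acceleration may vary arbitrarily.

Under Eq.~\eqref{eq:finite} the four-velocity traces a path of finite length, so it is bounded and converges exponentially fast at both ends. We write $x=(t,\mathbf x)$ in the \emph{final rest frame}, with the origin chosen so that
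\begin{equation}\label{eq:frame}
t-\tau,\quad \mathbf x,\quad \dot t-1,\quad \dot{\mathbf x}\;=\;O(e^{-\kappa\tau})\qquad(\tau\to+\infty).
\end{equation}
In this frame $\ddot x=O(e^{-\kappa|\tau|})$, and the three-velocity $\mathbf v$ obeys $|\mathbf v|\le v_m$ for some $v_m<1$. We put $r=|\mathbf x|$.

The trajectory $(X^0,X^1)$ of \cite{DK} belongs to this class. With $b=a\tau_0/2$ and $y_\pm=a(\tau\pm\tau_0/2)/2$, it is given by
\begin{equation}\label{eq:DK}
\dot X^0\pm\dot X^1=\cosh b\pm\sinh b\,\tanh y_\mp=e^{\pm\theta},\qquad \theta=\ln\frac{\cosh y_+}{\cosh y_-}.
\end{equation}
Its rapidity $\theta$ rises from $-b$ to $b$, and $g=\dot\theta=\frac a2(\tanh y_+-\tanh y_-)\le a\,e^{-a(|\tau|-\tau_0/2)}$.

\section{Local response --- The detector as an open system}\label{sec:local}

We consider a two-level detector with gap $\omega>0$, coupled to a real massless scalar field in the Minkowski vacuum by $H_I=\lambda\chi(\tau)\hat\mu(\tau)\hat\phi(x(\tau))$. Here $\hat\mu$ is the monopole moment and $\chi$ is the switching function. This section recalls the known formulas on which our analysis is based.

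\subsection{The response function and the transition rate}

For a real smooth $\chi$ of compact support, the excitation probability at leading order is $\lambda^2\mathcal F_\chi$, where $\mathcal F_\chi=\big\|\int d\tau\,\chi\, e^{i\omega\tau}\hat\phi(x(\tau))|0\rangle\big\|^2\ge0$. It was shown in \cite{Satz}, Eq.~(5.1), that
\begin{equation}\label{eq:Satz}
\mathcal F_\chi=\mathcal F^{\rm in}_\chi+\frac1{2\pi^2}\iint_{\tau'<\tau}d\tau\,d\tau'\,\chi(\tau)\chi(\tau')\cos(\omega s)\,K(\tau,\tau').
\end{equation}
The first term is the response of an inertial detector,
\begin{equation}\label{eq:Fin}
\mathcal F^{\rm in}_\chi=\frac1{4\pi^2}\int_\omega^\infty dz\,(z-\omega)\,|\hat\chi(z)|^2,\qquad \hat\chi(z)=\int d\tau\,\chi(\tau)e^{-iz\tau}.
\end{equation}
The transition rate of a detector switched on in the far past is \cite{LoukoSatz,Satz}
\begin{equation}\label{eq:rate}
\Fd_\tau(\omega)=\frac1{2\pi^2}\int_0^\infty ds\,\cos(\omega s)\,K(\tau,\tau-s),\qquad
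\Fd_\tau(-\omega)=\frac\omega{2\pi}+\Fd_\tau(\omega),
\end{equation}
for $\omega\ge0$. By Eq.~\eqref{eq:K1}, the integral converges absolutely and is continuous in $\tau$.

\subsection{The master equation}

In the weak coupling and secular approximations of \cite{Sokolov,DK}, the detector state obeys
\begin{equation}\label{eq:ME}
\dot\rho=-i[\Omega(\tau)\sigma_z,\rho]+\gamma_\uparrow\,\mathcal D[\sigma^+]\rho+\gamma_\downarrow\,\mathcal D[\sigma^-]\rho+\gamma_z\,\mathcal D[\sigma_z]\rho ,
\end{equation}
where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and the real function $\Omega$ plays no role below. The rates are
\begin{equation}\label{eq:gammas}
\gamma_\uparrow=\lambda^2\Fd_\tau(\omega),\qquad \gamma_\downarrow=\gamma_0+\gamma_\uparrow,\qquad \gamma_z=\lambda_z^2\,\Fd_\tau(0),\qquad \gamma_0:=\frac{\lambda^2\omega}{2\pi}.
\end{equation}
Here $\gamma_0$ is the decay rate of an inertial detector, and we allow an arbitrary dephasing coupling $\lambda_z$. The normalization of \cite{Sokolov,DK} corresponds to $\lambda^2=2$ and $\lambda_z^2=1$.

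The evolution starts at some finite time $\tau_p$. With $\Sigma:=\gamma_\uparrow+\gamma_\downarrow$, the excited population $p$ and the coherence $\rho_{10}$ satisfy
\begin{equation}\label{eq:p}
\dot p=\gamma_\uparrow-\Sigma\,p,\qquad \frac{d}{d\tau}|\rho_{10}|=-\Big(\frac\Sigma2+2\gamma_z\Big)|\rho_{10}| .
\end{equation}
The solution with $p(\tau_p)=0$ is the function $P_0$ of \cite{Sokolov,DK}. Complete positivity requires $P_0\ge0$ \cite{Lankinen}.

Let $V_{\tau_2,\tau_1}$ be the propagator of Eq.~\eqref{eq:ME}. The dynamics is CP divisible if $V_{\tau_2,\tau_1}$ is completely positive for all $\tau_2\ge\tau_1\ge\tau_p$. This holds when the three rates are non-negative. On the other hand, if $\gamma_\uparrow<0$ on $[\tau_1,\tau_2]$, then $V_{\tau_2,\tau_1}$ gives the ground state a negative excited population, so it is not even a positive map.

\section{Late time response --- Memory at every gap}\label{sec:tail}

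An expansion in derivatives of $g(\tau)$ is local in time, and it has nothing to describe once the acceleration has stopped. The exact rate \eqref{eq:rate}, however, still depends on the accelerated segment. In this section we determine that dependence for an arbitrary worldline satisfying Eq.~\eqref{eq:finite}.

\subsection{The tail of the transition rate}

For a unit vector $\mathbf e$, let $U=t-\mathbf e\cdot\mathbf x$ be the corresponding null coordinate of the detector in its final rest frame. Let $\langle\cdots\rangle$ denote the average over $\mathbf e$, so that $\langle e^{kU}\rangle=e^{kt}\sinh(kr)/(kr)$. We compare the worldline with its inertial asymptote through the function
\begin{equation}\label{eq:M}
M(k):=\int_{-\infty}^\infty d\tau\,e^{-i\omega\tau}\Big[e^{k\tau}-\big\langle e^{kU(\tau)}\big\rangle\Big],
\end{equation}
which is analytic in the strip $0<\re k<\kappa$. In Appendix \ref{app:A} we show that, for every sufficiently small $k_0>0$, there is an $\varepsilon>0$ such that
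\begin{equation}\label{eq:Laplace}
\Fd_\tau(\omega)=\frac1{2\pi^2}\re\Big[e^{i\omega\tau}\int_0^{k_0}dk\,k\,e^{-k\tau}M(k)\Big]+O(e^{-\varepsilon\tau})\qquad(\tau\to+\infty).
\end{equation}
We also show there that $M$ continues analytically to a disc around $k=0$, in which
\begin{equation}\label{eq:Mdisc}
M(k)=-k\,\bigg\langle\int_{-\infty}^\infty d\tau\,\frac{\ddot U\,e^{kU-i\omega\tau}}{(k\dot U-i\omega)^2}\bigg\rangle .
\end{equation}
Thus $M(0)=0$, and the tail is set by the first nonzero Taylor coefficient of $M$.

One might hope to design a trajectory, for instance a round trip tuned to the gap, for which all these coefficients vanish. We prove in Appendix \ref{app:B} that this is impossible: \emph{if $M$ vanishes identically for a single $\omega>0$, the worldline is inertial}. Hence $M(k)=m_jk^j+O(k^{j+1})$ with $j\ge1$ and $m_j\neq0$. Substituting in Eq.~\eqref{eq:Laplace} and using $\int_0^\infty k^{j+1}e^{-k\tau}dk=(j+1)!/\tau^{j+2}$, we arrive at our first main result.

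\medskip
\noindent\emph{For every worldline with acceleration of finite duration, and for every gap $\omega>0$, there are an integer $n\ge3$ and a complex number $A\ne0$ such that}
\begin{equation}\label{eq:tail}
\Fd_\tau(\omega)=\frac{\re\big(Ae^{i\omega\tau}\big)}{\tau^n}+O(\tau^{-n-1})\qquad(\tau\to+\infty).
\end{equation}
\emph{In particular, the excitation rate is negative for asymptotically half of the time, and the dynamics is not CP divisible for any starting time $\tau_p$.}
\medskip

Here $n=j+2$ and $A=(j+1)!\,m_j/2\pi^2$. For inertial motion $K=0$ and the dynamics is a semigroup. Among worldlines obeying the bound \eqref{eq:finite}, CP divisibility at even one gap is therefore equivalent to inertial motion.

The first coefficient has a simple meaning. Since $\langle\ddot U\rangle=\ddot t$, Eq.~\eqref{eq:Mdisc} gives $m_1=B(\omega)/\omega^2$, and
\begin{equation}\label{eq:B}
\Fd_\tau(\omega)=\frac{\re\big[B(\omega)e^{i\omega\tau}\big]}{\pi^2\omega^2\tau^3}+O(\tau^{-4}),\qquad
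B(\omega):=\int_{-\infty}^\infty d\tau\;\ddot t(\tau)\,e^{-i\omega\tau}.
\end{equation}
The tail thus records the Fourier transform of the rate of change of the Lorentz factor, measured in the final rest frame. The function $B$ is analytic in $|\im\omega|<\kappa$. It is not identically zero, because $\ddot t\equiv0$ would imply $\dot t\equiv1$. Hence $n=3$ for all gaps outside a discrete set.

\subsection{The Dubey--Kolekar trajectory}

We now apply Eq.~\eqref{eq:B} to the trajectory \eqref{eq:DK}. In the final rest frame $\dot t=\cosh(\theta-b)$, so that
\begin{equation}
\ddot t=\frac{a\sinh b}{4}\Big[e^{-b}\sech^2y_--e^{b}\sech^2y_+\Big].
\end{equation}
Using $\int d\tau\,e^{-i\omega\tau}\sech^2(a\tau/2)=4\pi\omega/[a^2\sinh(\pi\omega/a)]$, we obtain
\begin{equation}\label{eq:DKtail}
\Fd_\tau(\omega)=-\frac{2\sinh(a\tau_0/2)}{\pi a\,\omega\sinh(\pi\omega/a)}\;
\frac{\re\big[e^{i\omega\tau}\sinh\big((a+i\omega)\tau_0/2\big)\big]}{\tau^3}+O(\tau^{-4}).
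\end{equation}
The amplitude never vanishes, since $|\sinh((a+i\omega)\tau_0/2)|^2=\sinh^2(a\tau_0/2)+\sin^2(\omega\tau_0/2)$. So $n=3$ for all positive $a$, $\tau_0$ and $\omega$. At large gaps the amplitude contains the factor $e^{-\pi\omega/a}$, which no expansion in powers of $a/\omega$ can reproduce. We stress that Eq.~\eqref{eq:DKtail} holds as $\tau\to\infty$ at fixed $a$, $\tau_0$ and $\omega$, and that the remainder depends on these parameters.

\subsection{Complete positivity and smooth switch-off}\label{sec:CP}

The tail also determines the late time population. By Eq.~\eqref{eq:tail}, $\Sigma=\gamma_0+O(\tau^{-n})$. For every initial state and every $\lambda\ne0$, the solution of Eq.~\eqref{eq:p} is then
\begin{equation}\label{eq:ptail}
p(\tau)=\frac{\lambda^2}{\tau^n}\,\re\frac{Ae^{i\omega\tau}}{\gamma_0+i\omega}+O(\tau^{-n-1}).
\end{equation}
Indeed, the difference $f$ between $p$ and the first term obeys $\dot f+\Sigma f=O(\tau^{-n-1})$. Since $\Sigma\ge\gamma_0/2$ at late times, this gives $f=O(\tau^{-n-1})$.

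Therefore, \emph{$P_0$ is negative at arbitrarily late times for every gap}. The loss of complete positivity observed in \cite{DK} for $\omega\gtrsim a/2$ occurs for all $\omega$ if one waits long enough. As pointed out in \cite{Sokolov}, a negative population signals a failure of the approximations behind Eq.~\eqref{eq:ME}. We bound the size of this failure in section \ref{sec:twin}.

One may then ask whether the negative rate is itself an artifact of the master equation, or of the sharp switch-off implicit in Eq.~\eqref{eq:rate}. To settle this, we return to the probability \eqref{eq:Satz}. Let $h$ be a smooth function that equals $1$ on $(-\infty,0]$ and $0$ on $[d,\infty)$. We switch the detector off with the profile $h(\tau-T)$, and we switch it on adiabatically, by stretching a fixed smooth profile into the far past.

In this limit $\mathcal F^{\rm in}_\chi$ becomes independent of $T$. The double integral in Eq.~\eqref{eq:Satz} converges absolutely by Eq.~\eqref{eq:K1}, because $\ell=O(e^{\kappa\tau}\min(s,1))$ for $\tau<0$. Replacing $h(\tau'-T)$ by $1$ changes the integrand only for $T<\tau'<\tau<T+d$, where $K=O(e^{-2\kappa T})$. The same is true after differentiating with respect to $T$. Hence
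\begin{equation}\label{eq:smooth}
\frac{d\mathcal F_\chi}{dT}=-\int_0^d dy\,h'(y)\,\Fd_{T+y}(\omega)+O(e^{-2\kappa T})
=\frac{\re\big(\eta Ae^{i\omega T}\big)}{T^n}+O(T^{-n-1}),
\end{equation}
where $\eta=-\int_0^d h'(y)e^{i\omega y}dy$. If $h$ is monotonic and $\omega d\le\pi$, then $\re(\eta e^{-i\omega d/2})>0$, so $\eta\neq0$. Thus there are infinitely many intervals of $T$ in which a longer exposure \emph{lowers} the leading order excitation probability of a smoothly switched detector. This conclusion does not use the master equation.

\section{Size of the memory --- Bounds for all worldlines}\label{sec:size}

Having seen that the memory cannot be avoided, we ask how large it can be. In this section the worldline is an arbitrary smooth timelike one. We do not assume Eq.~\eqref{eq:finite}, or any bound on the acceleration.

\subsection{The most negative transition rate}

Fix $\tau$, write $K(s)=K(\tau,\tau-s)$, and let $H(\tau,s_0):=\int_{s_0}^\infty ds\,\cos(\omega s)K(s)$. For $s_0>0$ we integrate by parts, choosing $(\sin\omega s-1)/\omega$ as the primitive of the cosine:
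\begin{equation}
H(\tau,s_0)=\frac{1-\sin\omega s_0}{\omega}\,K(s_0)+\frac1\omega\int_{s_0}^\infty ds\,(1-\sin\omega s)\,\partial_sK .
\end{equation}
The boundary term is non-negative, and Eq.~\eqref{eq:K2} bounds the integral from below. Moreover, $\cos(\omega s)K\ge0$ for $s\le\pi/2\omega$, so this part of the range can only increase $H$. For all $s_0\ge0$ we therefore have
\begin{equation}\label{eq:H}
H(\tau,s_0)\ge-\omega\,w\big(\max(\omega s_0,\pi/2)\big),\qquad w(z):=2\int_z^\infty dy\,\frac{1-\sin y}{y^3}.
\end{equation}
Two further integrations by parts give
\begin{equation}\label{eq:wstar}
w_*:=w(\pi/2)=-\int_{\pi/2}^\infty dy\,\frac{\cos y}{y^2}=\frac\pi2-\Si\Big(\frac\pi2\Big)=0.20003\ldots,
\end{equation}
where $\Si$ is the sine integral. Taking $s_0=0$ yields our second main result.

\medskip
\noindent\emph{On every timelike worldline, at every time and for every gap,}
\begin{equation}\label{eq:sharp}
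\Fd_\tau(\omega)\ge-\nu\,\frac{\omega}{2\pi},\qquad \nu:=\frac12-\frac{\Si(\pi/2)}{\pi}=0.06367\ldots
\end{equation}
\emph{Equivalently, $\gamma_\uparrow\ge-\nu\gamma_0$. The constant $\nu$ cannot be lowered.}
\medskip

The optimality can already be seen within the family \eqref{eq:DK}. Let $\tau_0\to0$ and $a\tau_0\to\infty$, so that the motion becomes a violent kick at $\tau=0$, and fix $\tau>0$. For $0<\tau'<\tau$, Eq.~\eqref{eq:K1} gives $K\to0$, uniformly for $\tau'\ge\tau/2$. For $\tau'<0$, the rapidity tends to $-\infty$ before the kick and to $+\infty$ after it, so Eq.~\eqref{eq:K} gives $\Delta\to\infty$ and $K\to1/s^2$. By dominated convergence,
\begin{equation}\label{eq:kick}
\Fd_\tau(\omega)\longrightarrow\frac1{2\pi^2}\int_\tau^\infty ds\,\frac{\cos\omega s}{s^2},
\end{equation}
and the rates remain uniformly bounded on compact subsets of $\tau>0$. At $\tau=\pi/2\omega$ the limit equals $-\nu\omega/2\pi$. The most negative rate is thus approached a quarter of a period after a strong kick.

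\subsection{Trace distance and Fisher information}

Since $K\ge0$, the dephasing rate is never negative. Combining this with Eq.~\eqref{eq:sharp}, we find
\begin{equation}\label{eq:signs}
\gamma_z\ge0,\qquad \gamma_\downarrow\ge(1-\nu)\gamma_0,\qquad \Sigma\ge(1-2\nu)\gamma_0>0.87\,\gamma_0 .
\end{equation}
Only the excitation rate can change sign.

The trace distance between two solutions $\rho$ and $\tilde\rho$ is $D=\big[(p-\tilde p)^2+|\rho_{10}-\tilde\rho_{10}|^2\big]^{1/2}$. The population difference decays at the rate $\Sigma$, and the coherence difference at the rate $\Sigma/2+2\gamma_z$. Therefore,
\begin{equation}\label{eq:BLP}
\dot D\le-\Big(\frac12-\nu\Big)\gamma_0\,D .
\end{equation}
\emph{No worldline produces information backflow in the sense of Breuer, Laine and Piilo} \cite{BLP}. The trace distance criterion for equations of the form \eqref{eq:ME} is known \cite{Teittinen}, and it was checked numerically for one trajectory in \cite{Sokolov}. Eq.~\eqref{eq:BLP} establishes it for all trajectories, with a uniform rate of contraction.

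The Fisher information is a more sensitive witness of memory \cite{Lu}. Let a parameter $\xi$ be encoded in the initial population. A measurement of the energy of the detector then has Fisher information $\mathcal I=(\partial_\xi p)^2/[p(1-p)]$, for $0<p<1$. Since $\partial_\xi p$ decays at the rate $\Sigma$, Eq.~\eqref{eq:p} gives
\begin{equation}\label{eq:Fisher}
\frac{\dot{\mathcal I}}{\mathcal I}=-2\Sigma-\frac{(1-2p)\,\dot p}{p(1-p)}=-\frac{\gamma_\uparrow+\gamma_0\,p}{p(1-p)} .
\end{equation}
Thus $\mathcal I$ increases precisely when $p<-\gamma_\uparrow/\gamma_0$. By Eq.~\eqref{eq:sharp}, \emph{Fisher information about the initial population can return only when $p<\nu$}. The threshold is optimal, since a detector prepared with any $0<p<\nu$ a quarter of a period after a strong enough kick has $\dot{\mathcal I}>0$. This statement does not concern parameters such as $\tau_0$, considered in \cite{DK}, which enter the rates themselves.

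\subsection{Distance from a Markovian evolution}\label{sec:twin}

The bound \eqref{eq:sharp} alone would allow a small negative rate to accumulate over a long time. This does not happen. In Appendix \ref{app:C} we prove that, for every worldline, every gap and all $\tau_1\le\tau_2$,
\begin{equation}\label{eq:QI}
\int_{\tau_1}^{\tau_2}d\tau\;\Fd_\tau(\omega)\ge-\frac1{10}.
\end{equation}
The proof combines Eq.~\eqref{eq:H} with the positivity of the Wightman function. The use of positivity is borrowed from quantum inequalities \cite{Fewster}, and a bound in that spirit on the suppression of detector excitation by negative energy states was obtained in \cite{DaviesOttewill}. Here the state is fixed, and the bound is uniform over the motions of the detector.

We use Eq.~\eqref{eq:QI} to remove the negative part of the rate, by Skorokhod's reflection construction \cite{Skorokhod}. Define
\begin{equation}
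R(\tau):=\int_{\tau_p}^\tau d\tau'\,\Fd_{\tau'}(\omega),\qquad \bar R(\tau):=\max_{[\tau_p,\tau]}R,\qquad E:=\bar R-R .
\end{equation}
By Eq.~\eqref{eq:QI}, $0\le E\le1/10$. The function $\bar R$ is non-decreasing and locally Lipschitz, and almost everywhere its derivative equals either $0$ or $\Fd_\tau(\omega)$. Let $\bar V_{\tau_2,\tau_1}$ be the propagator of Eq.~\eqref{eq:ME} with the same $\Omega$ and $\gamma_z$, but with
\begin{equation}
\bar\gamma_\uparrow:=\lambda^2\,\frac{d\bar R}{d\tau},\qquad \bar\gamma_\downarrow:=\Sigma-\bar\gamma_\uparrow .
\end{equation}
Then $\bar\gamma_\uparrow\ge0$. Also, $\bar\gamma_\downarrow$ equals either $\Sigma$ or $\gamma_\downarrow$, and both are positive by Eq.~\eqref{eq:signs}. Hence $\bar V$ is CP divisible.

The two evolutions have the same $\Sigma$, so they act identically on coherences. For a common state at $\tau_1$, the populations obey $\frac{d}{d\tau}(\bar p-p)=\lambda^2\dot E-\Sigma(\bar p-p)$. Solving this equation and integrating by parts, with $G(\tau):=\exp(-\int_\tau^{\tau_2}\Sigma)$, we get
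\begin{equation}\label{eq:diff}
(\bar p-p)(\tau_2)=\lambda^2\Big[E(\tau_2)-G(\tau_1)E(\tau_1)-\int_{\tau_1}^{\tau_2}d\tau\,\dot G(\tau)E(\tau)\Big].
\end{equation}
Since $\dot G\ge0$ and $G(\tau_1)+\int_{\tau_1}^{\tau_2}\dot G=1$, the last two terms together subtract an average of values of $E$. The bracket is therefore at most $1/10$ in modulus. It does not depend on the state, so $\bar V-V$ is the map $X\mapsto(\bar p-p)(\operatorname{Tr}X)\,\sigma_z$, whose diamond norm is $2|\bar p-p|$. This gives our third main result.

\medskip
\noindent\emph{For every timelike worldline, every gap and every coupling, there is a CP-divisible evolution $\bar V$ such that}
\begin{equation}\label{eq:diamond}
\frac12\big\|V_{\tau_2,\tau_1}-\bar V_{\tau_2,\tau_1}\big\|_\diamond\le\frac{\lambda^2}{10}\qquad\text{\emph{for all }}\tau_2\ge\tau_1\ge\tau_p .
\end{equation}

Two consequences follow. First, $P_0\ge-\lambda^2/10$ at all times, which bounds the failure of positivity found in section \ref{sec:CP}. Second, for any ancilla and any operator $X$ on the joint system, $\|(V_{\tau_2,\tau_1}\otimes{\rm id})X\|_1\le(1+\lambda^2/5)\|X\|_1$. A loss of CP divisibility can be seen as a gain of distinguishability when an ancilla is available \cite{Chruscinski,Bylicka}, and this inequality caps that gain over any interval, however long.

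The order $\lambda^2$ in Eq.~\eqref{eq:diamond} is optimal. Integrating the limit \eqref{eq:kick} from $\tau_1=1/\omega$ to $\tau_2=\pi/\omega$ gives
\begin{equation}\label{eq:lower}
\frac1{2\pi^2}\Big[\Ci(y)+\cos y-y\Big(\frac\pi2-\Si(y)\Big)\Big]_{y=1}^{y=\pi}\approx-0.0150<-\frac1{70},
\end{equation}
where $\Ci$ is the cosine integral. For a strong enough kick and small $\lambda$, the propagator $V_{\tau_2,\tau_1}$ therefore sends the ground state to an operator with $p<-\lambda^2/70$. Its diamond distance, normalized as in Eq.~\eqref{eq:diamond}, from every quantum channel exceeds $\lambda^2/70$. The best constants in Eqs.~\eqref{eq:QI} and \eqref{eq:diamond} thus lie between $1/70$ and $1/10$.

\section{Discussion}

We have studied the memory of a UDW detector starting from the exact expression for its leading order transition rate. For acceleration of finite duration, the rate has a nonzero oscillating tail at every gap, and the tail decays as $\tau^{-3}$ for all gaps outside a discrete set. Its leading amplitude is the Fourier transform of the rate of change of the Lorentz factor in the final rest frame. The memory effect reported in \cite{DK} is therefore a property of every such trajectory and every gap. It also appears in the excitation probability of a smoothly switched detector.

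At the same time, the geometry of timelike curves limits the memory. The excitation rate is never below $-6.37\%$ of the inertial decay rate, a value approached after a strong kick. The trace distance always contracts, and Fisher information about the initial population returns only close to the ground state. The two standard notions of Markovianity thus give opposite answers for the whole class of worldlines with acceleration of finite duration: none is CP divisible, and none shows trace distance backflow. Furthermore, no motion can drive the solution of the master equation more than $\lambda^2/10$ away from a Markovian one.

The results for the rate and the response, Eqs.~\eqref{eq:tail}, \eqref{eq:smooth}, \eqref{eq:sharp} and \eqref{eq:QI}, hold at leading order in the coupling and are independent of any master equation. The statements about divisibility and information flow are exact for Eq.~\eqref{eq:ME}. That equation omits non-secular and higher order terms, and we have not estimated its distance from the full detector-field dynamics. We have also not determined the best constant in Eq.~\eqref{eq:QI}, or whether Eq.~\eqref{eq:tail} extends to accelerations that decay more slowly than exponentially. Finally, our bounds use the positivity and monotonicity of $1/\Delta^2$. Massive fields and curved backgrounds need not have these properties, and it would be interesting to know whether they allow a larger memory.

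\appendix

\section{Getting the late time form of the rate}\label{app:A}

In this appendix we derive Eqs.~\eqref{eq:Laplace} and \eqref{eq:Mdisc}. By section \ref{sec:finite}, there are constants $0<c_1\le1\le c_2$ such that, uniformly in $\mathbf e$,
\begin{equation}\label{eq:U}
c_1\le\dot U\le c_2,\qquad \ddot U=O(e^{-\kappa|\tau|}),\qquad U-\tau,\ \dot U-1=O(e^{-\kappa\tau})\ \ (\tau\to+\infty).
\end{equation}
For $\re k>0$, the integrand of Eq.~\eqref{eq:M} therefore decays exponentially in the past, and it is $O(e^{(\re k-\kappa)\tau})$ in the future. This proves analyticity in the strip.

For real $0<k<\kappa$, an integration by parts gives
\begin{equation}
\int_{-\infty}^{\tau_c}d\tau\,e^{kU-i\omega\tau}=\frac{e^{kU(\tau_c)-i\omega\tau_c}}{k\dot U(\tau_c)-i\omega}+\int_{-\infty}^{\tau_c}d\tau\,\frac{k\ddot U\,e^{kU-i\omega\tau}}{(k\dot U-i\omega)^2}.
\end{equation}
The boundary term differs from $\int_{-\infty}^{\tau_c}e^{(k-i\omega)\tau}d\tau$ by $O(e^{(k-\kappa)\tau_c})$. Averaging over $\mathbf e$ and letting $\tau_c\to\infty$ yields Eq.~\eqref{eq:Mdisc}. Since $|U|\le c_2|\tau|+{\rm const}$, its right hand side is analytic for $|k|<k_1:=\min(\kappa,\omega)/c_2$. We fix any $0<k_0\le k_1/2$.

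Next, we write Eq.~\eqref{eq:rate} as
\begin{equation}
\Fd_\tau(\omega)=\frac1{2\pi^2}\re\Big[e^{i\omega\tau}\int_{-\infty}^\tau d\tau'\,e^{-i\omega\tau'}K(\tau,\tau')\Big]
\end{equation}
and take $\tau$ large. By Eq.~\eqref{eq:K1}, the range $\tau/2\le\tau'\le\tau$ contributes $O(\tau e^{-\kappa\tau})$. For $\tau'<\tau/2$, we replace $x(\tau)$ by $(\tau,\mathbf 0)$. The components of $x(\tau)-x(\tau')$ are $O(s)$, so by Eq.~\eqref{eq:frame} this changes $\Delta^2\ge s^2$ by $O(se^{-\kappa\tau})$. It changes $K$ by $O(s^{-3}e^{-\kappa\tau})$, and the integral by an exponentially small amount.

With $t$, $r$ and $U$ evaluated at $\tau'$, we have $U\le\tau/2+1<\tau$ in this range, and
\begin{equation}
\frac1{(\tau-t)^2-r^2}=\Big\langle\frac1{(\tau-U)^2}\Big\rangle=\int_0^\infty dk\,k\,e^{-k\tau}\big\langle e^{kU}\big\rangle,\qquad
\frac1{s^2}=\int_0^\infty dk\,k\,e^{-k\tau}e^{k\tau'}.
\end{equation}
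Both expressions have positive integrands and are integrable in $\tau'$, so we may exchange the order of integration. The remaining integral over $\tau'$ becomes
\begin{equation}
\int_0^\infty dk\,k\,e^{-k\tau}M_{\tau/2}(k),
\end{equation}
where $M_{\tau/2}$ is the integral \eqref{eq:M} cut off above at $\tau/2$. By Eq.~\eqref{eq:U}, $k|M_{\tau/2}(k)|\le(1+c_1^{-1})e^{k(\tau/2+1)}$, so the range $k\ge k_0$ contributes $O(e^{-k_0\tau/2})$. For $0<k\le k_0\le\kappa/2$, we have $M_{\tau/2}(k)=M(k)+O(e^{-\kappa\tau/4})$ uniformly in $k$. This proves Eq.~\eqref{eq:Laplace}.

\section{No trajectory can cancel the tail}\label{app:B}

In this appendix we assume that $M$ vanishes identically near $k=0$ for some $\omega>0$, and show that the worldline is inertial. By analyticity, $M$ vanishes on the whole strip $0<\re k<\kappa$. We use the final rest frame time $t$ as the parameter, and let
\begin{equation}
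\delta(t):=\tau(t)-t=\int_t^\infty dt'\,\Big(1-\sqrt{1-|\mathbf v(t')|^2}\Big)\ge0 .
\end{equation}

\subsubsection*{Step 1: Inverting the Laplace transform}

With $z_+=\max(z,0)$, define
\begin{equation}
\beta(y,t):=\frac{\big(r(t)-|y-t|\big)_+^2}{4r(t)},\qquad Q(y):=\int d\tau(t)\;e^{-i\omega\tau(t)}\,\beta(y,t),
\end{equation}
and set $\beta=0$ where $r(t)=0$. Since $r$ has Lipschitz constant $v_m<1$, the kernel vanishes unless $|y-t|\le r(y)/(1-v_m)$. For $y\neq t$ it is continuously differentiable in $y$, with $|\partial_y\beta|\le1/2$. By dominated convergence, $Q$ is continuously differentiable, with $Q=O(r^2)$ and $Q'=O(r)$. As $r$ grows at most linearly in the past and is $O(e^{-\kappa y})$ in the future, the integrals below converge absolutely in the strip.

An elementary integration gives
\begin{equation}
\big\langle e^{kU}\big\rangle-e^{kt}=e^{kt}\Big(\frac{\sinh kr}{kr}-1\Big)=k^2\int dy\,e^{ky}\beta(y,t).
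\end{equation}
Multiplying by $e^{-i\omega\tau}$ and integrating over $\tau$, we obtain $k^2\int e^{ky}Q\,dy=-k\int e^{ky}Q'\,dy$. We also have $e^{k\tau}-e^{kt}=k\int_t^\tau e^{ky}dy$, and the region $t(\tau)<y<\tau$ is the same as $y<\tau<\tau(y)$. Substituting both relations in Eq.~\eqref{eq:M},
\begin{equation}
M(k)=k\int_{-\infty}^\infty dy\,e^{ky}\bigg[Q'(y)+\frac{e^{-i\omega y}-e^{-i\omega\tau(y)}}{i\omega}\bigg].
\end{equation}
The bracket is continuous. By uniqueness of the Fourier transform on the line $\re k=\kappa/2$, it vanishes everywhere. In terms of $q(y):=e^{i\omega y}Q(y)$, this means that
\begin{equation}\label{eq:constraint}
e^{-i\omega\delta}=1+i\omega\,e^{i\omega y}Q'=1+i\omega q'+\omega^2q .
\end{equation}
The real part of the left hand side is at most $1$, so $\im q'\ge\omega\re q$. Since $q\to0$ in the future, integration gives
\begin{equation}\label{eq:ineq}
-\im q(y_0)\ge\omega\int_{y_0}^\infty dy\,\re q(y)\qquad\text{for every }y_0 .
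\end{equation}

\subsubsection*{Step 2: Estimates near the end of the motion}

Suppose that $r$ is not identically zero, and let $y_*:=\sup\{t:r(t)>0\}$, which may be $+\infty$. The quantities $r$, $\delta$ and $\mathbf v$ tend to zero as $t\to y_*$, and they vanish beyond $y_*$. Fix $\epsilon=10^{-4}$. We can choose $y_1<y_*$ such that
\begin{equation}\label{eq:small}
|\mathbf v|\le\epsilon,\qquad \omega r\le\frac16,\qquad \omega\delta\le\pi\qquad\text{for all }t\ge y_1 ,
\end{equation}
and then choose $y_0$ with $r(y_0)>0$ and $y_0-2r(y_0)\ge y_1$.

Take any $y\ge y_0$, and write $r_y=r(y)$. On $[y_1,\infty)$ the function $r$ has Lipschitz constant at most $1/2$. Hence $y-2r_y\ge y_1$, and $r(t)\le2r_y$ for $|t-y|\le2r_y$. The functions $t\pm r(t)$ are increasing on the whole line, so $\beta(y,t)$ vanishes for $|t-y|\ge2r_y$.

Let $q_0(y):=\int d\tau(t)\,\beta(y,t)$. On the support, $\beta\le r_y/2$. For $|t-y|\le r_y/3$ we have $5r_y/6\le r(t)\le7r_y/6$, and so $\beta\ge3r_y/56$. Using $\sqrt3/2\le d\tau/dt\le1$, we get
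\begin{equation}\label{eq:q0}
\frac{r_y^2}{40}\le q_0(y)\le2r_y^2,\qquad |Q'(y)|\le2r_y .
\end{equation}
Eqs.~\eqref{eq:constraint} and \eqref{eq:small} now give $2\omega\delta/\pi\le2\sin(\omega\delta/2)=\omega|Q'|\le2\omega r_y$, that is, $\delta(y)\le\pi r_y$. On the support of $\beta$, therefore,
\begin{equation}
\omega\,|y-\tau(t)|\le\omega\big(\delta(y)+|\tau(y)-\tau(t)|\big)\le6\omega r_y\le1 .
\end{equation}
Since $q(y)=\int d\tau(t)\,e^{i\omega(y-\tau(t))}\beta(y,t)$ and $\cos1>1/2$, Eq.~\eqref{eq:q0} implies
\begin{equation}\label{eq:qest}
\re q(y)\ge\frac{r_y^2}{80},\qquad |\im q(y)|\le12\,\omega\,r_y^3 .
\end{equation}

\subsubsection*{Step 3: The contradiction}

The speed is at most $\epsilon$, so $r(y)\ge r(y_0)-\epsilon(y-y_0)$ for $y\ge y_0$. Substituting Eq.~\eqref{eq:qest} in Eq.~\eqref{eq:ineq}, we find
\begin{equation}
12\,r(y_0)^3\ge\frac1{80}\int_{y_0}^\infty dy\,r(y)^2\ge\frac{r(y_0)^3}{240\,\epsilon}.
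\end{equation}
As $r(y_0)>0$, this requires $\epsilon\ge1/2880$, contrary to our choice. Hence $r\equiv0$, and the worldline is inertial.

\section{Bound on the integrated rate}\label{app:C}

In this appendix we prove Eq.~\eqref{eq:QI}. The integral is invariant under a common rescaling of the worldline and of $1/\omega$, so we set $\omega=1$. Let $L=\pi/2$ and
\begin{equation}
J:=2\pi^2\int_{\tau_1}^{\tau_2}d\tau\,\Fd_\tau=\int_{\tau_1}^{\tau_2}d\tau\int_{-\infty}^\tau d\tau'\,\cos s\;K(\tau,\tau').
\end{equation}
If $\tau_2-\tau_1\le2L$, Eq.~\eqref{eq:H} gives $J\ge-\pi w_*>-0.63$, which is sufficient.

Otherwise, let $\chi$ be the trapezoid that vanishes outside $[\tau_1,\tau_2]$, equals $1$ on $[\tau_1+L,\tau_2-L]$, and is linear in between. On $(-\infty,\tau_2]$, write $1-\chi=\chi_-+\chi_+$, where $\chi_-$ is supported in $(-\infty,\tau_1+L]$ and $\chi_+$ in $[\tau_2-L,\tau_2]$. Inserting
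\begin{equation}
1=[1-\chi(\tau)]+\chi(\tau)\chi(\tau')+\chi(\tau)\chi_-(\tau')+\chi(\tau)\chi_+(\tau')
\end{equation}
splits $J$ into four absolutely convergent integrals $J_1,\dots,J_4$, in that order.

For the first, Eq.~\eqref{eq:H} with $s_0=0$ gives
\begin{equation}
J_1\ge-w_*\int_{\tau_1}^{\tau_2}(1-\chi)\,d\tau=-\frac\pi2\,w_* .
\end{equation}

For the second, we use $\mathcal F_\chi\ge0$ in Eq.~\eqref{eq:Satz}. This inequality extends to the trapezoid by mollification, because $K$ is locally bounded and $|\hat\chi(z)|\le4/(Lz^2)$. With Eq.~\eqref{eq:Fin},
\begin{equation}
J_2\ge-\frac12\int_1^\infty dz\,(z-1)\,\frac{16}{L^2z^4}=-\frac{16}{3\pi^2}.
\end{equation}

For the third, note that $\chi_-(\tau')$ is the average of the step function $\Theta(u-\tau')$ over $u\in[\tau_1,\tau_1+L]$. For fixed $u$, the integral over $\tau'$ is $H(\tau,\max(\tau-u,0))$, which is at least $-w(\max(\tau-u,L))$. Also,
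\begin{equation}
\int_{\tau_1}^{\tau_2}d\tau\,\chi(\tau)\,w\big(\max(\tau-u,L)\big)\le w_*\Big(u-\tau_1+\frac L2\Big)+\int_L^\infty dz\,w(z).
\end{equation}
Averaging over $u$ and using the definition of $w$, we obtain
\begin{equation}
J_3\ge-Lw_*-\int_L^\infty dz\,w(z)=-2\int_{\pi/2}^\infty dy\,\frac{1-\sin y}{y^2}=-2\Ci\Big(\frac\pi2\Big).
\end{equation}

In the fourth, both times lie in $[\tau_2-L,\tau_2]$. Thus $0<s\le\pi/2$, the integrand is non-negative, and $J_4\ge0$.

Adding the four bounds, with the standard values $\Si(\pi/2)=1.37076\ldots$ and $\Ci(\pi/2)=0.47200\ldots$, gives
\begin{equation}
\int_{\tau_1}^{\tau_2}d\tau\,\Fd_\tau\ge-\frac1{2\pi^2}\Big[\frac\pi2\,w_*+\frac{16}{3\pi^2}+2\Ci\Big(\frac\pi2\Big)\Big]>-\frac{1.8}{2\pi^2}>-\frac1{10}.
\end{equation}

\end{document}
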